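\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\begin{document}

\title{Vanishing of the Kreck product for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kreck product in the homology of $BG$ is trivial over every field when $G$ is a compact connected Lie group of rank at least two which is simply connected or has trivial centre. This includes $E_8$ and the projective unitary groups at their torsion primes. We also prove the same for all simple groups of rank at least two, with the possible exception of the large half-spin groups in characteristic two. The proof shows that a non-trivial product must occur in one specific degree, and that cycles carried by the singular set of a representation sphere annihilate everything. Finally, we give a disconnected group of rank two with a non-trivial product.
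\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group of dimension $d>0$ and $R$ a commutative ring. Assume that the adjoint action of $G$ preserves an $R$-orientation of its Lie algebra. Two cycles in $BG$ determine two free $G$-spaces, and the orbit space of their join is again a cycle in $BG$. This defines the \emph{Kreck product}
\[
*:H_k(BG;R)\otimes H_l(BG;R)\to H_{k+l+d+1}(BG;R).
\]
Kreck introduced it using stratifolds, and Kaji and Tene \cite{KT} obtained it as the secondary equivariant intersection product of a point. For finite groups the same construction gives the cup product in negative Tate cohomology \cite{T}. Over a field, that product is trivial when the cohomology ring has depth at least two, by a theorem of Benson and Carlson \cite{BC}.

Kaji and Tene \cite[\S7]{KT} computed the product for the connected groups of rank one, where it is non-trivial. In higher rank they showed that all integral products are torsion, and that they vanish for $T^n$, $U(n)$, $SU(n)$, $Sp(n)$, $SO(n)$ and $G_2$. Their method needs the cohomology of $BG$ to be detected on a torus or on an elementary abelian subgroup. This fails in general: for odd $p$, Fan \cite{F} showed that $H^*(BPU(p^2);\F_p)$ is not detected even by all elementary abelian subgroups together. We prove the following without any detection hypothesis.

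\begin{theorem}[Theorem \ref{main}]\label{A}
Let $G$ be a compact connected Lie group of rank at least two which is simply connected or has trivial centre. The Kreck product in $H_*(BG;\kk)$ is trivial for every field $\kk$.
\end{theorem}

Thus $SU(2)$ is the only simply connected group with a non-trivial product over a field. We call a compact connected group \emph{simple} if its Lie algebra is simple, and we write $Ss(4m)$ for the image of $Spin(4m)$ in a half-spin representation.

\begin{theorem}[Theorem \ref{main}]\label{B}
Let $G$ be a compact connected Lie group of rank at least two and $\kk$ a field of characteristic $p>0$. The Kreck product in $H_*(BG;\kk)$ is trivial if the centre of $G$ does not have $p$-rank one. It is also trivial if $G$ is simple, except possibly when $p=2$ and $G=Ss(4m)$ with $m\ge5$.
\end{theorem}

Both theorems rest on a criterion for groups which need not be connected. Let $K$ have a central subgroup $C$ of order $p$. We call a class in $H_*(BK;\F_p)$ \emph{singular} if, for some representation $V$ with $V^C=0$, it comes from the Borel construction of the set of unit vectors of $V$ which are fixed by some element of order $p$.

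\begin{theorem}[Proposition \ref{degree}, Theorem \ref{criterion}]\label{C}
Let $d=\dim(K)>0$, and let $\zeta\in H^n(BK;\F_p)$ be a non-zero-divisor with $n>0$. If the Kreck product in $H_*(BK;\F_p)$ is non-trivial, then there are classes $x$ and $y$ with
\[
|x|+|y|=n-d-1,\qquad \langle\zeta,x*y\rangle\neq0 .
\]
Neither $x$ nor $y$ is a sum of singular classes.
\end{theorem}

We apply this to subgroups $K\subseteq G$ for which the Euler characteristic $\chi(G/K)$ is prime to $p$. The main cases are the following.
\begin{enumerate}
\item When $p=2$ and $G$ has trivial centre, $G/K$ is a symmetric space, and every tangent vector is fixed by an involution (Proposition \ref{two}).
\item When $G=PU(p^a)$, the group $K$ acts on the representations of a cyclic quiver. We deform cycles of low degree into representations with large isotropy (Proposition \ref{PU}).
\item When $p=3$ and $G$ is $E_8$ or the adjoint form of $E_6$, we lift cycles to the unit sphere in the Lie algebra of $K$ and then pass to highest weight vectors (Proposition \ref{exceptional}).
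\end{enumerate}
For groups whose cohomology is already known to have depth two, such as $Spin(n)$, the argument of Benson and Carlson is enough (Corollary \ref{depth}). The new content of Theorems \ref{A} and \ref{B} lies in the other cases.

In \S\ref{sec:example} we show that the rank alone does not force vanishing: a non-split extension of $\Z/3$ by $T^2$ has a non-trivial product over $\F_3$.

These results fall short of a complete classification for connected groups. Over a field they leave open the half-spin groups above, and some non-simple groups whose centre has $p$-rank one. Over $\Z$ they give only that the products are torsion and divisible by every prime (Corollary \ref{integral}).

\section{The Kreck product and the cap product}\label{sec:cap}

Unless stated otherwise, homology and cohomology have coefficients in $\F_p$. In this section and the next, $K$ is a compact Lie group of dimension $d>0$ whose adjoint action preserves an $\F_p$-orientation. Then $K$ has a fundamental class $[K]\in H_d(K)$ which is invariant under left and right translations. For a $K$-space $X$ we write $X_K$ for the Borel construction and $H_*^K(X)=H_*(X_K)$. The symbol $\pm$ denotes a sign depending only on degrees.

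\subsection{The definition of the product}
We recall the construction of \cite[\S4]{KT}. Let $x\in H_k(BK)$ and $y\in H_l(BK)$. Choose CW-complexes $S$ and $T$ of dimensions $k$ and $l$ with maps to $BK$, and classes $\bar x\in H_k(S)$ and $\bar y\in H_l(T)$ mapping to $x$ and $y$. Let $\tilde S$ and $\tilde T$ be the induced principal $K$-bundles, and put
\[
W(T)=(\tilde S\times\tilde T)/K,\qquad J(T)=(\tilde S*\tilde T)/K .
\]
The bundle $W(T)\to S\times T$ has fibre $K$, and its transfer sends $\bar x\times\bar y$ to a class $\mu\in H_{k+l+d}(W(T))$. The space $J(T)$ is the double mapping cylinder of $S\leftarrow W(T)\to T$. Since $d>0$, the Mayer--Vietoris boundary
\[
\partial:H_{k+l+d+1}(J(T))\to H_{k+l+d}(W(T))
\]
is an isomorphism. By definition, $x*y$ is the image of $\partial^{-1}\mu$ under the classifying map $J(T)\to BK$. Exchanging $S$ and $T$ gives $x*y=\pm y*x$.

\subsection{The product as an edge homomorphism}
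Fix $x$, $S$ and $\bar x$, and put $h=k+d+1$. The homology of $\tilde S$ vanishes above degree $k+d$. The transfer of $\bar x$ is a $\pi_0(K)$-invariant class
\[
\tilde x\in H_{k+d}(\tilde S)\cong H_h(C\tilde S,\tilde S),
\]
where $C\tilde S$ is the cone.

Now let $T$ be a CW-complex over $BK$ of any dimension, and put $D(T)=(C\tilde S\times\tilde T)/K$. Then $(D(T),W(T))$ is a bundle of pairs over $T$ with fibre $(C\tilde S,\tilde S)$. Its Serre spectral sequence vanishes above row $h$. The class $\tilde x$ and the edge homomorphism of this row therefore give
\[
\phi_T:H_j(T)\to H_j\bigl(T;H_h(C\tilde S,\tilde S)\bigr)\to H_{j+h}(D(T),W(T))\cong H_{j+h}(J(T),S).
\]
The last map is excision, as $J(T)=D(T)\cup_{W(T)}S$. The homomorphism $\phi_T$ is natural in $T$. It commutes up to sign with cap products by $H^*(T)$, because the spectral sequence is a module over the cohomology of the base.

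The space $\tilde S*EK$ is free and contractible, so $J(BK)$ is a model of $BK$. We obtain
\[
\phi=\phi_{BK}:H_j(BK)\to H_{j+h}(BK,S).
\]

\begin{lem}\label{edge}
The image of $x*y$ in $H_{l+h}(BK,S)$ is $\pm\phi(y)$.
\end{lem}
\begin{proof}
Take $T$ of dimension $l$ and $\bar y$ as in the definition. By naturality, it suffices to show that $\partial^{-1}\mu$ maps to $\pm\phi_T(\bar y)$ in $H_{l+h}(D(T),W(T))$. Since $D(T)\simeq T$, the boundary map from this group to $H_{k+l+d}(W(T))$ is injective. So we must compare $\mu$ with the boundary of $\phi_T(\bar y)$.

Let $W'\subseteq W(T)$ be the preimage of the $(k+l-1)$-skeleton of $S\times T$. For dimension reasons, $H_{k+l+d}(W(T))$ embeds in
\[
H_{k+l+d}(W(T),W')=\bigoplus_{\sigma,\tau}H_d(K),
\]
where $\sigma$ runs over the $k$-cells of $S$ and $\tau$ over the $l$-cells of $T$. Let $\bar x_\sigma$ and $\bar y_\tau$ be the coefficients of the cellular cycles $\bar x$ and $\bar y$. Both classes have components $\pm\bar x_\sigma\bar y_\tau[K]$.
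\end{proof}

\begin{prop}\label{cap}
Let $x\in H_k(BK)$, $y\in H_l(BK)$ and $\xi\in H^n(BK)$ with $n\le l+d$. Then
\[
\xi\cap(x*y)=\pm\, x*(\xi\cap y),
\]
where the right hand side is understood to be zero if $n>l$.
\end{prop}
\begin{proof}
By Lemma \ref{edge} and the linearity of $\phi$, the two sides agree in $H_*(BK,S)$. Their degree is $k+l+d+1-n>\dim(S)$, and in such degrees $H_*(BK)\to H_*(BK,S)$ is injective.
\end{proof}

The range $l<n\le l+d$ is the counterpart of the gap of length $d$ in the Tate cohomology of a compact Lie group (compare \cite{GM,BG}).

\subsection{Reduction to a single degree}
We use the following fact repeatedly. By duality over $\F_p$, a class $\zeta\in H^*(BK)$ is a non-zero-divisor if and only if $\zeta\cap-$ is surjective on $H_*(BK)$.

\begin{prop}\label{degree}
Let $\zeta\in H^n(BK)$ be a non-zero-divisor with $n>0$. If the Kreck product is non-trivial, then there are $x\in H_k(BK)$ and $y\in H_l(BK)$ with
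\[
k\le l,\qquad k+l=n-d-1,\qquad \langle\zeta,x*y\rangle\ne0 .
\]
In particular, the product is trivial if $n\le d$.
\end{prop}
\begin{proof}
Choose homogeneous classes with $\langle\xi,x*y\rangle\neq0$. Write $y=\zeta^m\cap y'$ with $mn\ge|\xi|$. Two applications of Proposition \ref{cap} give
\[
\langle\xi,x*y\rangle=\pm\langle\xi\zeta^m,x*y'\rangle=\pm\langle\zeta^m,x*(\xi\cap y')\rangle .
\]
Hence there is a least $m\ge1$ such that $\langle\zeta^m,x*y\rangle\ne0$ for some $x\in H_k(BK)$ and $y\in H_l(BK)$. By symmetry we may assume $k\le l$.

Suppose $m\ge2$. Then $2n\le mn=k+l+d+1\le 2(l+d)$, so Proposition \ref{cap} applies to $\zeta$. It gives
\[
\langle\zeta^m,x*y\rangle=\pm\langle\zeta^{m-1},x*(\zeta\cap y)\rangle,
\]
and the right hand side is zero by the choice of $m$. This contradiction shows that $m=1$.
\end{proof}

The next corollary is the analogue for Lie groups of the theorem of Benson and Carlson \cite{BC}, and the proof follows their idea.

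\begin{cor}\label{depth}
If $H^*(BK)$ has a homogeneous regular sequence $\zeta,\eta$ of positive degrees, then the Kreck product is trivial.
\end{cor}
\begin{proof}
Otherwise take $x$ and $y$ as in Proposition \ref{degree}. Since $l<n$, we have $\zeta\cap y=0$. The kernel of $\zeta\cap-$ is dual to $H^*(BK)/(\zeta)$, so $\eta\cap-$ is surjective on it. Write $y=\eta^m\cap y'$ with $\zeta\cap y'=0$ and $|y'|\ge n$. Then
\[
\langle\zeta,x*y\rangle=\pm\langle\zeta\eta^m,x*y'\rangle=\pm\langle\eta^m,x*(\zeta\cap y')\rangle=0,
\]
a contradiction.
\end{proof}

Our source of non-zero-divisors is the following form of Duflot's theorem \cite{D}, due to Broto and Henn \cite{BH}. We include the short proof.

\begin{lem}\label{duflot}
Let $C\subseteq K$ be a central subgroup of order $p$. A homogeneous class $\zeta\in H^*(BK)$ whose restriction to $BC$ is not nilpotent is a non-zero-divisor.
\end{lem}
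\begin{proof}
Multiplication $K\times C\to K$ is a split surjective homomorphism. It induces an injective ring homomorphism $\Delta:H^*(BK)\to H^*(BK)\otimes H^*(BC)$. Grade the target by the degree of the first factor. The lowest component of $\Delta(\zeta)$ is $1\otimes\zeta|_{BC}$, which is a non-zero-divisor. Hence $\Delta(\zeta)\Delta(\xi)\neq0$ for every $\xi\ne0$.
\end{proof}

\section{Vanishing of the Kreck product}\label{sec:vanishing}

\subsection{Singular classes}
Call a $K$-space \emph{singular} if each of its isotropy groups contains an element of order $p$. Equivalently, each isotropy group has positive dimension or has finite order divisible by $p$.

\begin{prop}\label{singular}
Let $X$ be a singular $K$-CW-complex. Suppose that some homogeneous non-zero-divisor $\zeta\in H^*(BK)$ maps to zero in $H^*(X_K)$. If $x$ lies in the image of $H^K_k(X)\to H_k(BK)$, then $x*y=0$ for all $y$.
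\end{prop}
\begin{proof}
We can choose $S\to BK$ to factor through $X_K$. This gives an equivariant map $\tilde S\to X$, which we deform to a cellular map $f:\tilde S\to Y$ into the equivariant $k$-skeleton $Y$ of $X$. Let $Y'$ and $\tilde S'$ be the equivariant $(k-1)$-skeleta of $Y$ and $\tilde S$.

We first show that $f_*\tilde x=0$. The homology of $Y$ vanishes above degree $k+d$, and $H_{k+d}(Y)$ embeds in
\[
H_{k+d}(Y,Y')=\bigoplus_\tau H_d(K/K_\tau),
\]
where the sum runs over the cells $K/K_\tau\times D^k$. The image of $\tilde x$ in $H_{k+d}(\tilde S,\tilde S')$ has the form $[K]\cdot s$ with $s\in H_k(\tilde S,\tilde S')$, where the dot denotes the action of $H_*(K)$. By equivariance, the image of $f_*\tilde x$ is $[K]\cdot f_*s$, with $f_*s\in\bigoplus_\tau H_0(K/K_\tau)$. So it is enough to see that every orbit map $K\to K/K_\tau$ sends $[K]$ to zero. If $\dim(K_\tau)>0$, this holds for dimension reasons. If $K_\tau$ is finite, the map is an oriented covering of degree $|K_\tau|$, which is divisible by $p$.

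Now $f$ induces a map of bundles of pairs over $BK$, from the one with fibre $(C\tilde S,\tilde S)$ to the one with fibre $(CY,Y)$. Both Serre spectral sequences vanish above row $h$. By the naturality of the edge homomorphism and $f_*\tilde x=0$, the class $\phi(y)$ maps to zero in $H_*(BK,Y_K)$. By Lemma \ref{edge}, this means that $x*y$ comes from $H_*^K(Y)$. Therefore $\zeta\cap(x*y)=0$ for every $y$.

Finally, given $y$, write $y=\zeta\cap y'$. Proposition \ref{cap} gives $x*y=\pm\zeta\cap(x*y')=0$.
\end{proof}

For the rest of this section we fix a central subgroup $C\subseteq K$ of order $p$. Call a non-zero orthogonal representation $V$ of $K$ \emph{admissible} if $V^C=0$. Such a representation is $\F_p$-orientable, since for odd $p$ the action of $C$ gives it an invariant complex structure. Its Euler class $e(V)$ restricts to a non-nilpotent class on $BC$. By Lemma \ref{duflot}, $e(V)$ is a non-zero-divisor.

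\begin{dfn}
Let $\Sigma(V)$ be the set of points in the unit sphere $S(V)$ whose isotropy group contains an element of order $p$. A class in $H_*(BK)$ is \emph{singular} if it lies in the image of $H_*^K(\Sigma(V))$ for some admissible $V$.
\end{dfn}

The sphere $S(V)$ is a $K$-CW-complex \cite{I}, and $\Sigma(V)$ is a subcomplex. The class $e(V)$ vanishes on $S(V)_K$, hence on $\Sigma(V)_K$. Thus Proposition \ref{singular} applies to $\Sigma(V)$. Combining it with Proposition \ref{degree} for $\zeta=e(V)$, we obtain:

\begin{thm}[Vanishing criterion]\label{criterion}
If $x$ is singular, then $x*y=0$ for all $y$. Let $V$ be an admissible representation of real dimension $n$. If $H_k(BK)$ is spanned by singular classes for all $k\le(n-d-1)/2$, then the Kreck product is trivial.
\end{thm}

By the Gysin sequence, $H^K_k(S(V))\to H_k(BK)$ is surjective for $k<\dim_\R(V)$. This has the following consequence.

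\begin{cor}\label{sphere}
The Kreck product is trivial if $S(V)$ is singular for some admissible $V$. In particular, it is trivial if the centre of $K$ has $p$-rank at least two.
\end{cor}
\begin{proof}
Only the second statement needs a proof. Let $C'\ne C$ be another central subgroup of order $p$. Take a faithful complex representation of $K/C'$, and let $V$ be a non-trivial $C$-isotypic summand. Then $V$ is admissible and $C'$ fixes it pointwise.
\end{proof}

\subsection{Families of fixed subspaces}
To produce singular classes we do not need an actual map to $\Sigma(V)$. A correspondence with highly connected fibres is enough.

\begin{lem}\label{family}
Let $V$ be admissible, and let $X$ be an invariant semi-algebraic subset of some representation of $K$. Suppose that to each $\xi\in X$ we assign a non-zero subspace $V_\xi\subseteq V$ such that:
\begin{enumerate}[(i)]
\item the set $\{(\xi,v)\mid v\in V_\xi\}$ is invariant, semi-algebraic and closed in $X\times V$;
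\item each $V_\xi$ is fixed pointwise by an element of order $p$.
\end{enumerate}
Then every class in the image of $H^K_*(X)\to H_*(BK)$ is singular.
\end{lem}
\begin{proof}
Fix a degree $k$, take $m>k+1$, and put
\[
X_m=\{(\xi,v)\in X\times S(V^{\oplus m})\mid v\in V_\xi^{\oplus m}\}.
\]
By (ii), the second projection maps $X_m$ to $\Sigma(V^{\oplus m})$. By (i), the first projection is a proper surjection onto $X$. Its fibres are spheres of dimension at least $m-1$.

Replace $EK$ by a compact, highly connected free $K$-manifold. The induced map of Borel constructions is proper and has the same fibres. These spaces are metrisable and locally contractible, so the Vietoris--Begle theorem \cite[\S6.9]{Sp} shows that the map is an isomorphism on $H^k$. Hence $H_k^K(X_m)\to H_k^K(X)$ is surjective.
\end{proof}

\subsection{The adjoint sphere}\label{sec:adjoint}
Suppose that the identity component $K^0$ is semisimple of rank $r\ge2$, with Lie algebra $\mathfrak k$. The unit sphere $S(\mathfrak k)$ meets a closed Weyl chamber in a simplex. Its vertices $\xi_1,\dots,\xi_r$ correspond to the nodes of the Dynkin diagram. Let $L_i$ be the centraliser of $\xi_i$ in $K^0$. It is connected, its centre has dimension one, and its diagram is obtained by deleting node $i$. The orbit $O_i=K^0/L_i$ of $\xi_i$ has codimension
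\[
c_i=\dim(L_i)-1
\]
in $S(\mathfrak k)$. The union of these orbits is $K$-invariant. Let $X$ be its complement.

\begin{lem}\label{highest}
Suppose that $K$ has an admissible unitary representation $V$ which is irreducible over $K^0$. Then every class in the image of $H^K_*(X)\to H_*(BK)$ is singular. In particular, all classes of degree less than $\min_i c_i$ are singular.
\end{lem}
\begin{proof}
For $\xi\in X$, let $V_\xi$ be the eigenspace of the Hermitian operator $-\sqrt{-1}\,\xi$ on $V$ for its largest eigenvalue. This eigenvalue is a continuous semi-algebraic function of $\xi$, so condition (i) of Lemma \ref{family} holds.

To check (ii), we may assume that $\xi$ lies in the chamber. Let $\lambda$ be the highest weight of $V$. Every weight of $V_\xi$ differs from $\lambda$ by a sum of simple roots which vanish on $\xi$. As $\xi$ is not a vertex, at most $r-2$ simple roots vanish on it. The common kernel of these roots and $\lambda$ in the maximal torus therefore contains a circle, and this circle fixes $V_\xi$ pointwise.

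For the last statement, let $k<\min_ic_i$. Then $H_k^K(S(\mathfrak k),X)=0$ by the Thom isomorphism, and $k<d$. So both maps $H_k^K(X)\to H_k^K(S(\mathfrak k))\to H_k(BK)$ are surjective.
\end{proof}

For $E_8$ we need a better bound. It comes from moving the orbits of small codimension along edges of the simplex.

\begin{lem}\label{move}
In the situation of Lemma \ref{highest}, suppose that $K$ is connected and $p$ is odd. Let $I$ be a set of nodes such that, for each node $i\notin I$, some node $j\in I$ is isolated in the diagram with $i$ deleted. Then all classes of degree less than $\min_{j\in I}c_j$ are singular.
\end{lem}
\begin{proof}
Let $\iota_i:O_i\to S(\mathfrak k)$ be the inclusion. By the Thom isomorphism, the kernel of $H_K^*(S(\mathfrak k))\to H_K^*(X)$ is the sum of the images of the Gysin maps
\[
\iota_{i!}:H_K^{*-c_i}(O_i)\to H^*_K(S(\mathfrak k)).
\]
Let $i$ and $j$ be as in the hypothesis, and let $\pi_i,\pi_j$ be the projections from $K/(L_i\cap L_j)$ to $O_i,O_j$. The edge from $\xi_i$ to $\xi_j$ gives an equivariant homotopy $\iota_i\pi_i\simeq\iota_j\pi_j$. All the manifolds here are closed and orientable, and $K$ is connected, so
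\[
\iota_{i!}\pi_{i!}=\pm\iota_{j!}\pi_{j!}.
\]
Since $j$ is isolated in the diagram of $L_i$, the fibre of $\pi_i$ is $S^2$. If $e$ is the Euler class of its vertical tangent bundle, then $\pi_{i!}(e\cdot\pi_i^*\beta)=\pm2\beta$. Hence $\pi_{i!}$ is surjective, and the image of $\iota_{i!}$ lies in that of $\iota_{j!}$.

It follows that $H^k(BK)\to H_K^k(X)$ is injective for $k<\min_{j\in I}c_j$. Dually, $H_k^K(X)\to H_k(BK)$ is surjective, and Lemma \ref{highest} applies.
\end{proof}

\section{Computation of the Kreck product}\label{sec:computation}

In this section $G$ is a non-trivial compact connected Lie group.

\subsection{Subgroups and coverings}
We use two results of Kaji and Tene. First, for a closed subgroup $K\subseteq G$ whose adjoint action preserves orientation, the transfer of $i:BK\to BG$ satisfies
\[
i^\natural(x*y)=\pm\, i^\natural x*i^\natural y
\]
(\cite[\S5]{KT}). Second, for a covering $\gamma:G'\to G$ of degree $a$ and compatible orientations, we have
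\[
B\gamma_*(x*y)=a\,B\gamma_*x*B\gamma_*y
\]
(\cite[\S7]{KT}).

\begin{lem}\label{reduction}
\begin{enumerate}
\item If $\chi(G/K)$ is prime to $p$ and the product is trivial for $K$, then it is trivial for $G$.
\item If $G'\to G$ is a covering of connected groups of degree prime to $p$, then the product is trivial for $G'$ if and only if it is trivial for $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e$ be the Euler class of the vertical tangent bundle of $i$. Then $i_*(e\cap i^\natural x)=\pm\chi(G/K)x$ by \cite{BGo}, so $i^\natural$ is injective. This proves (1). In (2), the map $B\gamma_*$ is an isomorphism.
\end{proof}

For odd $p$, every subgroup used below has an odd number of components, so the orientation hypothesis always holds.

Let $N\subseteq G$ be the preimage of a Sylow $p$-subgroup of the Weyl group in the normaliser of a maximal torus. Then $\chi(G/N)$ is prime to $p$, and so is $\chi(G/K)$ for every closed $K\supseteq N$. A $p$-group fixes a non-zero vector in any non-zero $\F_p$-vector space. Applying this to the $p$-torsion of the torus, we see that $N$ has a central subgroup $C$ of order $p$.

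\begin{prop}\label{small}
If $G$ has a faithful complex representation of dimension at most $\dim(G)/2$, then the product is trivial. This applies to
\[
SU(n)\ (n\ge3),\quad Sp(n)\ (n\ge2),\quad SO(n)\ (n\ge5),\quad Ss(8),\quad Ss(12),
\]
and to the simply connected groups of types $G_2$, $F_4$, $E_6$ and $E_7$.
\end{prop}
\begin{proof}
The representation is non-trivial on $C$. So one of its Chern classes of positive degree, say $\zeta$, is non-nilpotent on $BC$. By Lemma \ref{duflot}, $\zeta$ is a non-zero-divisor in $H^*(BN)$, hence in its subring $H^*(BG)$. Since $|\zeta|\le\dim(G)$, Proposition \ref{degree} applies.

For the first three families take the standard representation. The other six groups have dimensions $28,66,14,52,78,133$ and faithful representations of dimensions $8,32,7,26,27,56$ respectively.
\end{proof}

\subsection{The prime two}
The next proof is an infinitesimal version of an argument of Brauer and Fowler \cite{BF}, which finds an involution commuting with two given ones.

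\begin{prop}\label{two}
Let $p=2$. The product is trivial for the centraliser $K$ of any non-central involution $c\in G$. Consequently, it is trivial for $Ss(16)$ and for every $G$ with trivial centre.
\end{prop}
\begin{proof}
Let $V\ne0$ be the $(-1)$-eigenspace of $c$ in the Lie algebra of $G$. It is an admissible representation of $K$ for $C=\langle c\rangle$. For $v\in S(V)$, the closure of $\exp(\R v)$ is a non-trivial torus. This torus fixes $v$, and $c$ acts on it by inversion. Its involutions therefore lie in $K$ and fix $v$. So $S(V)$ is singular, and Corollary \ref{sphere} applies.

The group $Ss(16)$ is the centraliser of an involution in $E_8$. If $G$ has trivial centre, choose $c$ central in $N$ and use Lemma \ref{reduction}.
\end{proof}

\subsection{Groups of type $A$}
Let $\omega=\exp(2\pi\sqrt{-1}/p)$, and let $\mu_a$ be the group of $a$-th roots of unity.

\begin{prop}\label{PU}
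The product is trivial for $PU(n)$ when $n\ge3$.
\end{prop}
\begin{proof}
By Proposition \ref{two} we may assume that $p$ is odd.

Suppose first that $n$ is not a power of $p$. Then $n=a+b$ with $0<a\le b$ and $\binom na$ prime to $p$. Take $K=(U(a)\times U(b))/S^1$, so that $\chi(G/K)=\binom na$. The central circle of $K$ acts faithfully by scalars on $V=\Hom(\CC^a,\CC^b)$, so $V$ is admissible. By the singular value decomposition, every orbit contains a diagonal matrix. Its isotropy group contains a torus of dimension $n-1-a=b-1\ge1$. Corollary \ref{sphere} and Lemma \ref{reduction} finish this case.

Now let $n=pm$, where $m\ge1$ is a power of $p$. Write $\CC^n=\bigoplus_{i\in\Z/p}E_i$ with $E_i=\CC^m$. Let
\[
K=\bigl(U(m)^p\rtimes\langle z\rangle\bigr)/S^1,
\]
where $z$ permutes the summands cyclically. By Legendre's formula, $\chi(G/K)=n!/(p\,(m!)^p)$ is prime to $p$. The element $c$ acting as $\omega^i$ on $E_i$ is central in $K$, and it acts as $\omega$ on
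\[
V=\bigoplus_{i\in\Z/p}\Hom(E_i,E_{i+1}).
\]
We have $\dim_\R(V)=2pm^2$ and $\dim(K)=pm^2-1$. By Theorem \ref{criterion} and Lemma \ref{reduction}, it remains to show that all classes in $H_k(BK)$ with $k\le pm^2/2$ are singular.

\emph{The case $m>1$.} Let $X$ be the unit sphere in $\mathfrak{su}(m)^p$. For $\xi=(\xi_i)\in X$, let $E_i(\xi)\subseteq E_i$ be the eigenspace of $-\sqrt{-1}\,\xi_i$ for its largest eigenvalue. Put
\[
V_\xi=\bigoplus_i\Hom(E_i(\xi),E_{i+1}(\xi)),
\]
where maps are extended by zero on orthogonal complements. Condition (i) of Lemma \ref{family} holds by the continuity of the largest eigenvalue. Some $\xi_i$ is non-zero and has trace zero, so $E_i(\xi)\ne E_i$. Consider the circle which acts by scalars on the complement of $E_i(\xi)$ in $E_i$ and trivially on the rest of $\CC^n$. It embeds in $K$ and fixes $V_\xi$ pointwise, which gives (ii). Hence all classes of degree less than $p(m^2-1)$ are singular, and $p(m^2-1)>pm^2/2$.

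\emph{The case $m=1$, $p\ge5$.} Now $K^0$ is a torus of dimension $p-1$, and $V$ is a sum of $p$ lines $V_i$ permuted by $z$. Let $K$ act on $\R^p$ through the cyclic permutation. Let $X$ be the set of unit vectors with coordinate sum zero whose largest coordinate occurs at most $p-2$ times. This is a sphere $S^{p-2}$ with $p$ points removed, so $H^K_k(X)\to H_k(BK)$ is surjective for $k\le p-3$. Let $V_\xi$ be the sum of those $V_i$ for which $\xi_i$ is largest. It involves at most $p-2$ characters of $K^0$, so a circle fixes it pointwise. Lemma \ref{family} applies, and $p-3\ge(p-1)/2$.

\emph{The case $m=1$, $p=3$.} We need only $k\le1$. Both $H_0(BK)$ and $H_1(BK)$ come from $B\langle z\rangle$. The element $z$ has order $3$ and fixes a unit vector of $V$, so these classes come from an orbit in $\Sigma(V)$.
\end{proof}

\begin{cor}\label{typeA}
The product is trivial for $SU(n)/\mu_a$ when $n\ge3$ and $a$ divides $n$.
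\end{cor}
\begin{proof}
If $a$ or $n/a$ is prime to $p$, then Lemma \ref{reduction}(2) reduces the claim to $SU(n)$ or $PU(n)$. Assume that $p$ divides both. The group $N$ consists of monomial matrices modulo $\mu_a$. Raising each entry to the $a$-th power defines a representation $V=\CC^n$ of $N$. It is admissible for $C=\mu_{ap}/\mu_a$. The matrix $\diag(\omega,\omega^{-1},1,\dots,1)$ is not a scalar, so it has order $p$ in $N$, and it acts trivially on $V$. Apply Corollary \ref{sphere} and Lemma \ref{reduction}(1).
\end{proof}

\subsection{Exceptional groups}
We use the following elements $c$ of order $p$ in adjoint groups. Each corresponds to a node of the extended Dynkin diagram with label $p$ (see \cite{R}). Here $K$ is the centraliser of $c$, and $V$ is the $\omega$-eigenspace of $c$ in the complexified Lie algebra of $G$. In each case $V$ is irreducible over $K^0$.
\[
\begin{array}{c|c|c|c|c|c|c}
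G&p&\text{type of }K^0&\pi_0(K)&\dim(K)&\dim_\CC(V)&\chi(G/K)\\ \hline
E_6/\mu_3&3&A_2\times A_2\times A_2&\Z/3&24&27&80\\
E_8&3&E_6\times A_2&1&86&81&2240\\
E_8&5&A_4\times A_4&1&48&50&48384
\end{array}
\]
The last column is the ratio of the orders of the Weyl groups of $G$ and $K^0$, divided by $|\pi_0(K)|$. It is prime to $p$ in each case.

\begin{prop}\label{exceptional}
The product is trivial for $E_8$ at every prime, and for $E_6/\mu_3$ at $p=3$.
\end{prop}
\begin{proof}
For $E_8$ and $p=2$, use Proposition \ref{two}. For $p\ge7$ the ring $H^*(BE_8)$ is polynomial on eight generators \cite{B}, and Corollary \ref{depth} applies. In the three remaining cases it suffices, by Lemma \ref{reduction}, to treat the group $K$ in the table, with $C=\langle c\rangle$.

Let $G=E_8$ and $p=5$. Since $\binom{50}{25}\equiv2\pmod5$, the Chern class $c_{25}(V)\in H^{50}(BK)$ is non-nilpotent on $BC$. So it is a non-zero-divisor. By Proposition \ref{degree}, a non-trivial product would give non-zero classes of degrees $0$ and $1$. But $H_1(BK)=0$, as $K$ is connected.

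Let $G=E_6/\mu_3$ and $p=3$. Theorem \ref{criterion} requires the classes of degree $k\le(54-24-1)/2$ to be singular. Every $L_i$ has dimension $20$, so by Lemma \ref{highest} this holds for all $k<19$.

Let $G=E_8$ and $p=3$. Now we need all $k\le(162-86-1)/2$, that is, $k\le37$. Number the nodes of $E_6$ so that $1,3,4,5,6$ form a chain and $2$ is attached to $4$. Let $7,8$ be the nodes of $A_2$. The codimensions are:
\[
\begin{array}{c|c|c}
i&\text{semisimple type of }L_i&c_i\\ \hline
1,6&D_5\times A_2&53\\
2&A_5\times A_2&43\\
3,5&A_1\times A_4\times A_2&35\\
4&A_1\times A_2\times A_2\times A_2&27\\
7,8&E_6\times A_1&81
\end{array}
\]
Deleting node $3$, $4$ or $5$ isolates node $1$, $2$ or $6$ respectively. Lemma \ref{move} with $I=\{1,2,6,7,8\}$ shows that all classes of degree less than $43$ are singular.
\end{proof}

\subsection{The main theorem}
We now collect the cases.

\begin{thm}\label{main}
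Let $G$ be a compact connected Lie group of rank at least two and $\kk$ a field. The Kreck product in $H_*(BG;\kk)$ is trivial in each of the following cases:
\begin{enumerate}
\item $G$ is simple, unless $\kk$ has characteristic two and $G=Ss(4m)$ with $m\ge5$;
\item $G$ is simply connected or has trivial centre;
\item $\kk$ has characteristic $p>0$ and the $p$-rank of the centre of $G$ is not one.
\end{enumerate}
\end{thm}
\begin{proof}
The product is bilinear and natural in the coefficients, so we may assume that $\kk$ is a prime field. The rational case is proved in \cite[\S7]{KT}. Let $\kk=\F_p$.

(1) Type $A$ is Corollary \ref{typeA}. In types $B$, $C$ and $D$, all coverings have degree a power of two. For odd $p$ these types therefore follow from Lemma \ref{reduction}(2) and Proposition \ref{small}.

Let $p=2$ in these types. The groups with trivial centre and $Ss(16)$ are covered by Proposition \ref{two}. The groups $Sp(n)$, $SO(n)$, $Ss(8)$ and $Ss(12)$ are covered by Proposition \ref{small}. By Quillen \cite{Q}, $H^*(BSpin(n);\F_2)$ is the quotient of a polynomial ring by a regular sequence. It is thus Cohen--Macaulay, and its Krull dimension is at least the rank of the group. So Corollary \ref{depth} applies. Only the excluded half-spin groups remain.

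Propositions \ref{small} and \ref{exceptional} cover the simply connected exceptional groups. By Lemma \ref{reduction}(2), we are left with $E_6/\mu_3$ at $p=3$ and $E_7/\mu_2$ at $p=2$. These are in Propositions \ref{exceptional} and \ref{two}.

(2) A half-spin group is not simply connected and has non-trivial centre. So if $G$ is simple, (1) applies. Otherwise $G=G_1\times G_2$ with both factors non-trivial. Then the centre of $N=N_1\times N_2$ has $p$-rank at least two, and we use Corollary \ref{sphere} and Lemma \ref{reduction}(1).

(3) If the $p$-rank of the centre is at least two, use Corollary \ref{sphere}. If it is zero, the centre is finite of order prime to $p$, and Lemma \ref{reduction}(2) reduces the claim to (2).
\end{proof}

\begin{cor}\label{integral}
Let $G$ be as in Theorem \ref{main}(2). Every Kreck product in $H_*(BG;\Z)$ is a torsion class which is divisible by every prime. In particular, the integral product is trivial for $Spin(n)$ when $n\ge5$.
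\end{cor}
\begin{proof}
The product vanishes rationally and modulo every prime, which gives the first statement. All torsion in $H_*(BSpin(n);\Z)$ has order two \cite{K}, which gives the second.
\end{proof}

\section{A non-trivial product in rank two}\label{sec:example}

Let $p=3$ and $V=\CC^3$. Let $T^2$ be the diagonal torus of $SU(3)$, and let $K\subseteq U(3)$ be generated by $T^2$ and
\[
g(z_1,z_2,z_3)=(z_2,z_3,\omega z_1).
\]
Then $K/T^2\cong\Z/3$. For every $t\in T^2$ the element $(tg)^3$ is the scalar $\omega$, so the extension does not split. This is what distinguishes $K$ from the group in the last case of the proof of Proposition \ref{PU}.

\begin{prop}
The product $H_1(BK;\F_3)\otimes H_2(BK;\F_3)\to H_6(BK;\F_3)$ is non-trivial.
\end{prop}
\begin{proof}
No element outside $T^2$ fixes a non-zero vector, since its cube is a non-trivial scalar. The torus acts freely away from the coordinate axes. Hence $K$ acts freely on the complement $U\subseteq S^5$ of the three coordinate circles, which form a single orbit.

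The space $U$ is simply connected, so $M=U/K$ is an orientable $3$-manifold with fundamental group $\pi_0(K)=\Z/3$. The removed orbit has isotropy group $S^1$, acting on the slice $\CC^2$ with weights $1$ and $-1$. So $M$ is the interior of a compact manifold with boundary $S^3/S^1=S^2$. Filling in this sphere changes neither $H_1$ nor $H_2$. By Poincar\'e duality, there are a loop $S\subseteq M$ and a mod $3$ simplicial $2$-cycle $T\subseteq M$ with intersection number $S\cdot T\neq0$. We may assume that they meet transversally, at interior points of $2$-simplices.

Let $x$ and $y$ be their classes in $H_*(BK)$, and let $\tilde S,\tilde T\subseteq U$ be their preimages. The equivariant map
\[
\tilde S*\tilde T\to V,\qquad (a,s,b)\mapsto(1-s)a-sb,
\]
defines a section of the vector bundle associated with $V$ over $J(T)$. It vanishes exactly when $a=b$ and $s=1/2$, so its zeros correspond to the points of $S\cap T$. Near each zero, $J(T)$ is a $6$-manifold. The section is transverse there, because $\tilde S$ and $\tilde T$ are transverse in $S^5$ and $s$ supplies the radial direction. Up to one overall sign, the local index is the local intersection sign. Therefore
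\[
\langle e(V),x*y\rangle=\pm\,S\cdot T\ne0.\qedhere
\]
\end{proof}

\end{document}
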